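\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of Ellenberg's estimate for the average special value of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ellenberg gave an explicit estimate, with error $O(N^{-1+\epsilon})$, for a weighted average of the values $L(f\otimes\chi,1)$ over the weight $2$ cusp forms of level $N$. We give a short proof, with a smaller error bound. The special value is exactly the mean of an Eichler integral over a closed horocycle, so there is no dual sum to estimate. One summation by parts then disposes of the Petersson formula.
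\end{abstract}

\section*{Introduction}

Fix a level $N$, a Dirichlet character $\chi$ modulo $q$, and a Petersson-orthonormal basis $\FF$ of $S_2(\Gamma_0(N))$. This note concerns the averages
\[
(a_m,L_\chi)=\sum_{f\in\FF}\overline{a_m(f)}\,L(f\otimes\chi,1).
\]
For prime $N$, Duke \cite{duke} showed that $(a_1,L_\chi)=4\pi+O(N^{-1/2}\log N)$. Ellenberg \cite{ellenberg} treated general $m$, $N$ and $\chi$, and obtained an explicit error term of order $N^{-1+\epsilon}$. The constants matter, because the estimate is used to solve the equation $A^4+B^2=C^p$; see \cite{ben}.

Ellenberg's proof starts from an approximate functional equation and produces five error terms. One is the dual sum. Since $f\otimes\chi$ need not be an Atkin--Lehner eigenform, he controls it by bounding Fourier coefficients at the cusp $0$. The other four come from cutting the Petersson formula at $c=2\pi\sqrt{mn}$, expanding the Bessel function, and completing the sum again.

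Later treatments in weight $2$ have the same starting point. Le Fourn \cite{lefourn1,lefourn2} takes $\chi$ quadratic and $(q,N)=1$, so that the dual sum is explicit. Bettin \cite{bettin} also assumes $(q,N)=1$. He obtains an inexplicit estimate from a Mellin--Barnes integral and the functional equation of a twisted periodic zeta function. Both get a better dependence on $q$ than we do. Jackson and Knightly \cite{jk} avoid the approximate functional equation by means of a relative trace formula, but they need weight greater than $2$.

We start instead from an exact formula. Let $M=q^2N$, write $f\otimes\chi=\sum b_ne(nz)$ with $e(z)=e^{2\pi iz}$, and put $G(z)=\sum b_nn^{-1}e(nz)$. Then
\begin{equation}
L(f\otimes\chi,1)=\int_{-1/2}^{1/2}G\left(\frac{-1}{M(u+i/2)}\right)du.
\label{eq:intro}
\end{equation}
This is just the mean value property of $G$ at the cusp $0$. It involves only the Fourier coefficients at $\infty$, and it holds whatever factors $q$ and $N$ share. The path of integration stays at height at least $1/M$, where the Petersson formula can be applied directly, with no division into ranges.

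The expansion behind \eqref{eq:intro} is the classical one which gives the approximate functional equation on the imaginary axis. Our observation is that on a closed horocycle the dual sum integrates to zero. The other ideas are borrowed. The use of the Petersson formula and the Weil bound is Duke's. Opening the Kloosterman sum, and taking the better of two bounds for each modulus, is Ellenberg's. Partial summation against the Bessel factor was used in this problem by Le Fourn. The cosecant sum in Lemma~\ref{le:tc} comes from the usual proof of the P\'olya--Vinogradov inequality.

\section*{Theorem statements}

We write $a_n(f)$ for the $n$th Fourier coefficient of $f$, and $L_\chi(f)$ for $L(f\otimes\chi,1)$, where $f\otimes\chi=\sum\chi(n)a_n(f)e(nz)$. For linear forms $\lambda,\mu$ on $S_2(\Gamma_0(N))$ we set $(\lambda,\mu)=\sum_{f\in\FF}\overline{\lambda(f)}\mu(f)$. The bar, which is omitted in \cite{ellenberg}, makes the sum independent of $\FF$; it has no effect on a basis with real coefficients. The character $\chi$ need not be primitive, and $d$ is the divisor function. Throughout,
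\[
m\geq1,\qquad N\geq400,\qquad N\nmid q,\qquad M=q^2N,
\]
and $c$ runs over the positive multiples of $N$.

\begin{thm}
\label{th:main}
Put
\[
R=16\pi^2m\left(\frac1M+\sum_c\min\left[\Big(\frac32+\frac{\pi mM}{c^2}\Big)\phi(q)\frac{\log c}{c},\ \frac13Mm^{1/2}c^{-3/2}d(c)\right]\right).
\]
Then for every $x$ with $M/2\leq x\leq\infty$,
\[
\left|(a_m,L_\chi)-4\pi\chi(m)e^{-2\pi m/x}\right|\leq R.
\]
\end{thm}

\begin{proof}
Combine Lemma~\ref{le:mean} with Proposition~\ref{pr:mean}.
\end{proof}

To state Ellenberg's result, let $A(x)$ be the linear form $f\mapsto\sum_n\chi(n)a_n(f)n^{-1}e^{-2\pi n/x}$, and let $B(x)=L_\chi-A(x)$.

\begin{cor}[{\cite[Theorem 1]{ellenberg}}]
\label{co:ellenberg}
Let $\sigma\geq q^2/2\pi$ and $x=\sigma N\log N$. There are numbers $E^{(3)},E_1,E_2,E_3$ such that
\[
(a_m,L_\chi)=4\pi\chi(m)e^{-2\pi m/x}-E^{(3)}+E_3-E_2-E_1+(a_m,B(x))
\]
and
\begin{itemize}
\item $|(a_m,B(x))|\leq30e^{2\pi}q^2m^{3/2}N^{-1/2}d(N)N^{-2\pi\sigma/q^2}$;
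\item $E_1=E_3=0$;
\item $|E_2|\leq W_2:=\frac89\pi^5\zeta^2(7/2)m^{5/2}\sigma^2N^{-3/2}\log^2N$;
\item $|E^{(3)}|\leq W:=16\pi^3m\sum_c\min\left[\frac2\pi\phi(q)c^{-1}\log c,\ \frac16xm^{1/2}c^{-3/2}d(c)\right]$.
\end{itemize}
\end{cor}

The original statement is slightly weaker: it also assumes $\sigma\leq Nq/\log N$, has a further factor $(400/399)^3$ in the first bound, and allows $E_1$ and $E_3$ to be nonzero. In Ellenberg's proof the four terms $E$ are particular pieces of the Petersson sum. We never form those pieces, and bound only their total. The corollary is deduced at the end of the note by comparing constants.

Taking $x=\infty$ in Theorem~\ref{th:main} gives a simpler estimate.

\begin{cor}
If $mq^2\leq N$, then $(a_m,L_\chi)=4\pi\chi(m)+O(m\phi(q)N^{-1}\log^2N)$, with an absolute implied constant.
\end{cor}

\begin{proof}
Here $mM/c^2\leq1$ and $Mm^{1/2}\leq N^2$. Use the first entry of the minimum for $c\leq N^6$. For the remaining terms use the second entry and the bound $\sum_{n>X}n^{-3/2}d(n)\ll X^{-1/2}\log X$.
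\end{proof}

Thus, for fixed $q$, the error tends to zero whenever $m=o(N/\log^2N)$. The range obtained in \cite{ellenberg} has exponent $3/5$, with the remark that more Taylor coefficients of $J_1$ would give $1-\epsilon$.

\section*{Proof of the main result}

We use three standard facts. The first is the Petersson formula \cite[Prop.~14.5]{ik}. With $h(s)=J_1(2\sqrt s)/\sqrt s$, it reads
\begin{equation}
\frac{(a_m,a_n)}{n}=4\pi\delta_{mn}-16\pi^3m\sum_c\frac{S(m,n;c)}{c^2}\,h\Big(\frac{4\pi^2mn}{c^2}\Big).
\label{eq:petersson}
\end{equation}
Here $S(m,n;c)=\sum_be((m\bar b+nb)/c)$, where $b$ runs over $(\Z/c\Z)^*$ and $\bar b$ is its inverse. The second is the Weil bound $|S(m,n;c)|\leq m^{1/2}c^{1/2}d(c)$ \cite[Cor.~11.12]{ik}. The third is the inequality $|J_\nu(a)|\leq(a/2)^\nu/\nu!$ for $a\geq0$ and $\nu=1,2$ \cite[\S3.31]{watson}. Since $h'(s)=-J_2(2\sqrt s)/s$, it gives
\begin{equation}
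|h(s)|\leq1,\qquad|h'(s)|\leq1/2\qquad(s>0).
\label{eq:h}
\end{equation}

For $z$ in the upper half plane, define
\[
G(z)=\sum_{n\geq1}\chi(n)\frac{(a_m,a_n)}{n}e(nz),
\]
and for $|u|\leq1/2$ put $z_u=-1/(M(u+i/2))$.

\begin{lem}
\label{le:mean}
There is a holomorphic function $H$ on the unit disc such that $G(-1/(Mw))=H(e(w))$ for $\Ima w>0$, and
\[
(a_m,L_\chi)=H(0)=\int_{-1/2}^{1/2}G(z_u)\,du.
\]
\end{lem}

\begin{proof}
Let $g=\sum_{f\in\FF}\overline{a_m(f)}\,f\otimes\chi$, so that $G'=2\pi ig$. As $\chi$ has period $q$, the form $g$ is a linear combination of translates $f(z+r)$ with $qr\in\Z$. For such $r$,
\[
\begin{pmatrix}1&r\\0&1\end{pmatrix}\begin{pmatrix}1&0\\M&1\end{pmatrix}\begin{pmatrix}1&-r\\0&1\end{pmatrix}=\begin{pmatrix}1+rM&-r^2M\\M&1-rM\end{pmatrix}\in\Gamma_0(N).
\]
Hence $g(-1/(Mw))/(Mw^2)$ has period $1$ in $w$. It vanishes at $i\infty$, because each $f$ vanishes at each cusp $r$, so it has an expansion $\sum_{n\geq1}\beta_ne(nw)$. Integrating in $w$, we get
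\[
G(-1/(Mw))=\beta_0+\sum_{n\geq1}\beta_nn^{-1}e(nw)
\]
for some constant $\beta_0$. This defines $H$. Letting $w\to i\infty$ shows that
\[
\beta_0=\lim_{y\to0}G(iy)=2\pi\int_0^\infty g(iy)\,dy=L(g,1)=(a_m,L_\chi).
\]
Finally, put $w=u+i/2$ and integrate over $u$. Every term with $n\geq1$ drops out.
\end{proof}

It remains to estimate $G(z_u)$. By \eqref{eq:petersson},
\begin{equation}
G(z)=4\pi\chi(m)e(mz)-16\pi^3m\sum_cc^{-2}T_c(z),
\label{eq:G}
\end{equation}
where
\[
T_c(z)=\sum_{n\geq1}\chi(n)S(m,n;c)h_ne(nz),\qquad h_n=h(4\pi^2mn/c^2).
\]
The double sum converges absolutely by the Weil bound.

\begin{lem}
\label{le:tc}
Let $y=\Ima z>0$, and suppose $|\Rea z|\leq y\leq2/M$. Then
\[
|T_c(z)|\leq\frac1{2\pi}\min\left[3\Big(1+\frac{\pi m}{c^2y}\Big)\phi(q)\,c\log c,\ \frac{m^{1/2}c^{1/2}d(c)}{y}\right].
\]
\end{lem}

\begin{proof}
The second bound follows from the Weil bound, \eqref{eq:h}, and $\sum_{n\geq1}e^{-2\pi ny}\leq1/(2\pi y)$.

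For the first, open the Kloosterman sum to get
\[
|T_c(z)|\leq\sum_{b\in(\Z/c\Z)^*}|U(z+b/c)|,\qquad\text{where }U(w)=\sum_{n\geq1}\chi(n)h_ne(nw).
\]
Let $w=z+b/c$. Summation by parts in steps of $q$ gives
\[
(1-e(qw))U(w)=\sum_{n\leq q}\chi(n)h_ne(nw)+\sum_{n>q}\chi(n)(h_n-h_{n-q})e(nw).
\]
By \eqref{eq:h}, the right side has modulus at most
\[
\phi(q)+\frac{2\pi^2mq}{c^2}\,\phi(q)\sum_{k\geq1}e^{-2\pi kqy}\leq\phi(q)\Big(1+\frac{\pi m}{c^2y}\Big).
\]
Next write $\pi qw=\alpha+i\beta$. Then $|\alpha-\pi qb/c|\leq\beta\leq\pi/200$, so
\[
|1-e(qw)|=2e^{-\beta}(\sin^2\alpha+\sinh^2\beta)^{1/2}\geq\sqrt2\,e^{-\beta}(|\sin\alpha|+\beta)\geq\sqrt2\,e^{-\pi/200}|\sin(\pi qb/c)|.
\]
Put $k=c/(c,q)$; we have $k>1$ because $N\nmid q$. Modulo $1$, the numbers $qb/c$ lie among $1/k,\dots,(k-1)/k$, and each value occurs at most $c/k$ times. Since the cosecant is convex on $(0,\pi)$,
\[
\sum_b\frac1{|\sin(\pi qb/c)|}\leq c\int_{1/(2k)}^{1-1/(2k)}\frac{d\theta}{\sin\pi\theta}=\frac{2c}\pi\log\cot\frac\pi{4k}\leq\frac{2c}\pi\log\frac{4c}\pi.
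\]
The first bound follows from these three estimates, because $\sqrt2\,e^{\pi/200}\log(4c/\pi)\leq\frac32\log c$ for $c\geq400$.
\end{proof}

\begin{prop}
\label{pr:mean}
If $M/2\leq x\leq\infty$, then
\[
\int_{-1/2}^{1/2}\left|G(z_u)-4\pi\chi(m)e^{-2\pi m/x}\right|du\leq R.
\]
\end{prop}

\begin{proof}
The point $z_u$ runs over the upper half of the circle $|z-i/M|=1/M$, so Lemma~\ref{le:tc} applies to it. Moreover
\[
\int_{-1/2}^{1/2}\frac{du}{\Ima z_u}=M\int_{-1/2}^{1/2}\Big(2u^2+\frac12\Big)du=\frac{2M}3.
\]
Integrating each bound of the lemma, we find that the sum over $c$ in \eqref{eq:G} contributes at most the sum over $c$ in $R$. The point $i/x$ lies in the closed disc bounded by the same circle. Therefore
\[
4\pi\left|e(mz_u)-e^{-2\pi m/x}\right|\leq8\pi^2m\,|z_u-i/x|\leq16\pi^2m/M,
\]
which is the remaining term of $R$.
\end{proof}

Theorem~\ref{th:main} is now proved. We finish by checking Ellenberg's constants.

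\begin{proof}[Proof of Corollary~\ref{co:ellenberg}]
We have $\pi x/6\geq(M/12)\log400>0.49M$. In particular $x>M/2$, and a term-by-term comparison with $W$ gives
\[
R\leq\frac{16\pi^2m}M+\frac34W+16\pi^3m^2M\phi(q)\sum_c\frac{\log c}{c^3}.
\]
The term $c=N$ of $W$ is at least $16\pi^2mN^{-1}\min[2\log N,\,0.49\sqrt N]$, so the first summand is at most $W/8$. The last summand is at most $16\zeta(2)\pi^3m^2q^3N^{-2}\log N$. Since $\sigma\geq q^2/2\pi$, its ratio to $W_2$ is at most $72\zeta(2)/(\zeta^2(7/2)\sqrt N\log N)<7/8$. Thus
\begin{equation}
R\leq\tfrac78(W+W_2).
\label{eq:compare}
\end{equation}
With Theorem~\ref{th:main}, this already shows that the total error is smaller than the sum of two of Ellenberg's five bounds.

To bound the term $(a_m,B(x))$ by itself, put $t=e^{-2\pi x/M}=N^{-2\pi\sigma/q^2}\leq1/400$ and $C=4\pi\chi(m)e^{-2\pi m/x}$. Then $(a_m,A(x))=G(i/x)=H(t)$. By Proposition~\ref{pr:mean}, the mean of $|H-C|$ on the circle of radius $e^{-\pi}$ is at most $R$. Cauchy's formula for $H-C$ therefore gives
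\[
|(a_m,B(x))|=|H(0)-H(t)|\leq\frac{tR}{e^{-\pi}-t}\leq25tR.
\]
The second entry of the minimum in $R$, together with $d(Nn)\leq d(N)d(n)$, shows that
\[
R\leq16\pi^2\Big(\frac1{20}+\frac{\zeta^2(3/2)}3\Big)q^2m^{3/2}N^{-1/2}d(N)\leq400\,q^2m^{3/2}N^{-1/2}d(N).
\]
As $25\cdot400<30e^{2\pi}$, the stated bound on $(a_m,B(x))$ follows. Finally, by Theorem~\ref{th:main} and \eqref{eq:compare},
\[
|(a_m,A(x))-C|\leq R+25tR\leq\tfrac{17}{16}R\leq W+W_2.
\]
So we may write $(a_m,A(x))-C=-E^{(3)}-E_2$ with $|E^{(3)}|\leq W$ and $|E_2|\leq W_2$.
\end{proof}

\end{document}
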